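\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\Afund}{\mathcal A_0}
\newcommand{\Sn}{\mathcal S_n}
\newcommand{\affS}{\widehat{\mathcal S}_n}
\newcommand{\Region}{\mathfrak A_m}
\DeclareMathOperator{\Inv}{Inv}

\begin{document}

\title[Shi regions and cores: a short proof]{A short proof of the bijection
between dominant Shi regions and core partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fishel and Vazirani matched the partitions that are at once $n$-cores and
$(mn+1)$-cores with the shortest alcoves of the dominant regions of the
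$m$-Shi arrangement. In this paper, we give a short proof of their theorem
from textbook facts alone. An alcove is written as an ordering of the
integers, and one induction shows that it is the unique shortest alcove of its
region exactly when the ordering never falls by more than $mn$ in a single
step. The core is read off from the positions of the nonpositive integers.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec-intro}

In this paper, we simplify the proof of a theorem of Fishel and Vazirani
\cite[Theorem 6.1]{FV}. The affine symmetric group identifies $n$-cores with
dominant alcoves of type $A_{n-1}$. The theorem says that an $n$-core is an
$(mn+1)$-core precisely when its alcove is $m$-minimal, that is, the shortest
alcove in its region of the $m$-Shi arrangement.

The proof in \cite{FV} turns both conditions into inequalities on the root
lattice, using affine roots on one side and Anderson's grid \cite{Anderson} on
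the other. Armstrong, Hanusa and Jones \cite[Theorem 4.5]{AHJ} treat types $A$
and $C$ together by reading descents from the abacus. Both arguments start from
the theory of minimal alcoves, and that is where the difficulty lies. One needs
to know that a region has only one shortest alcove, and that an alcove with no
shorter \emph{neighbor} in its region must be that one. In \cite{FV} the latter
statement appears, without proof, after Remark 4.2.

These facts go back to Shi \cite{Shi} for $m=1$. Athanasiadis
\cite[Section 3]{Ath} proved them for dominant regions and all $m$, by building
the alcove from a chain of ideals in the root poset and checking Shi's
inequalities for its coordinates. Thiel \cite{Thiel} extended this to all
regions. In arbitrary Coxeter groups there is a proof by Dyer, Fishel, Hohlweg
and Mark \cite{DFHM} through posets of short inversions and, for the ordinary
Shi arrangement, one by Przytycki and Yau \cite{PY} through bipodality and the
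rerouting of paths. The closest statement to the one we use is an analogue for
finite Weyl groups, which Sommers and Tymoczko
\cite[Propositions 6.1--6.3]{ST} obtain by adjoining roots one at a time.

In type $A$ all of this can be replaced by one observation. Record an alcove as
a word containing each integer once. Its region is determined by the relative
order of letters that differ by at most $mn$. If the word never falls by more
than $mn$ in one step, then any larger fall passes through an intermediate
value, and so is forced by two smaller falls. Such an alcove therefore has only
the inversions that its region demands. The same word displays the abacus of
the core, so the main proof needs no affine roots, no root lattice and no grid.

The language we use is not new. Heights of hyperplanes and condition
\eqref{eq;stable} below are taken from Gorsky, Mazin and Vazirani \cite{GMV}.
The passage from affine permutations to cores is classical \cite{Lascoux}, and
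its link with \eqref{eq;stable} is known as well \cite{GMV,Sulz}. Our
contribution is the proof of Proposition \ref{prop;min}, which we have not seen
elsewhere, and the complete proof of the theorem that results. That proof quotes
only three textbook facts, labeled (F1)--(F3).

Sections \ref{sec-Shi} and \ref{sec-inversion} fix notation and attach a word to
each alcove. The induction is in Section \ref{sec-minimal}. Section
\ref{sec-abacus} recalls the abacus, and the main theorem is proved in Section
\ref{sec-bij}. Sections \ref{sec-inverse} and \ref{sec-bounded} show that the
same argument yields two companion results, on inverses of minimal alcoves and
on bounded regions.

\section{The Shi arrangement and the affine symmetric group}
\label{sec-Shi}

\subsection{Notation}
Fix integers $n\ge2$ and $m\ge1$, and let
$V=\{x\in\R^n\mid x_1+\dots+x_n=0\}$. By a \emph{hyperplane} we always mean one
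of the form
\[
x_i-x_j=k,\qquad 1\le i<j\le n,\quad k\in\Z .
\]
The hyperplanes cut $V$ into open \emph{alcoves}, among them the fundamental
alcove $\Afund=\{x_1>\dots>x_n>x_1-1\}$. Those with $-m<k\le m$ form the
\emph{$m$-Shi arrangement}, and they cut $V$ into open \emph{regions}. An alcove
or region is \emph{dominant} if $x_1>\dots>x_n$ on it.

We give each $x\in V$ a coordinate $x_a$ for every $a\in\Z$, by the rule
\[
x_{a+n}=x_a-1 .
\]
The equation $x_i-x_j=k$ now reads $x_{i+kn}=x_j$. So the hyperplanes are the
sets
\[
H(a,b)=\{x\in V\mid x_a=x_b\},\qquad a<b,\quad a\not\equiv b \pmod n,
\]
where $(a,b)$ is determined up to adding one multiple of $n$ to both entries.
We call $b-a$ the \emph{height} of the pair and of its hyperplane. The
hyperplane $x_i-x_j=k$ has height $|j-i-kn|$. As $0<j-i<n$, this is at most $mn$
exactly when $-m<k\le m$. Thus \emph{the $m$-Shi arrangement consists of the
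hyperplanes of height at most $mn$.}

\subsection{The affine symmetric group}
For $p\in\Z$, let $s_p$ be the permutation of $\Z$ that exchanges $p+kn$ with
$p+1+kn$ for every $k\in\Z$. The group $\affS$ is generated by
$s_0,\dots,s_{n-1}$, and its subgroup $\Sn$ by $s_1,\dots,s_{n-1}$. Every
$w\in\affS$ satisfies
\[
w(a+n)=w(a)+n .
\]
The group acts on $V$ by permuting coordinates: $(wx)_{w(a)}=x_a$. This is the
usual action by reflections, since $s_i$ exchanges $x_i$ and $x_{i+1}$ for
$0<i<n$, while $s_0x=(x_n+1,x_2,\dots,x_{n-1},x_1-1)$.

We use two standard facts about the Coxeter length $\ell$.
\begin{itemize}
\item[(F1)] The map $u\mapsto u\Afund$ is a bijection from $\affS$ to the set of
alcoves, and $\ell(u)$ is the number of hyperplanes separating $u\Afund$ from
$\Afund$ \cite[Sections 4.3--4.5]{Hum}.
\item[(F2)] Each coset in $\affS/\Sn$ has a unique element $w$ of minimal
length, namely the one with $w(1)<\dots<w(n)$ \cite[Proposition 8.3.4]{BB}.
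\end{itemize}
We call $\ell(u)$ the \emph{length} of the alcove $u\Afund$.

\section{Words and inversion sets}
\label{sec-inversion}

A point $x$ lies in $\Afund$ if and only if $x_a$ is strictly decreasing in
$a\in\Z$. Hence
\begin{equation}
\label{eq;word}
u\Afund=\{x\in V\mid \cdots>x_{u(0)}>x_{u(1)}>x_{u(2)}>\cdots\}.
\end{equation}
The \emph{word} of $\A=u\Afund$ is the sequence $\dots,u(0),u(1),u(2),\dots$,
and $u(p)$ is its \emph{letter} in \emph{position} $p$. The set of
\emph{inversions} of $\A$ is
\[
\Inv(\A)=\{(a,b)\mid a<b \text{ and $b$ is to the left of $a$ in the word of
$\A$}\}.
\]
Letters congruent modulo $n$ never form an inversion, because $a+n$ stands $n$
places to the right of $a$.

\begin{claim}
\label{claim;inv}
Let $\A$ and $\A'$ be distinct alcoves.
\begin{enumerate}
\item They lie in the same region if and only if they have the same inversions
of height at most $mn$.
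\item If $\Inv(\A)\subseteq\Inv(\A')$, then $\A$ is strictly shorter than $\A'$.
\item $\A$ is dominant if and only if the letters $1,\dots,n$ occur in
increasing order in its word. For $\A=w^{-1}\Afund$, this holds if and only if
$w$ has minimal length in $w\Sn$.
\end{enumerate}
\end{claim}

\begin{proof}
By \eqref{eq;word}, $H(a,b)$ separates $\A$ from $\Afund$ exactly when
$(a,b)\in\Inv(\A)$. Two alcoves share a region when no Shi hyperplane separates
them, which gives (1). Distinct alcoves are separated by some hyperplane, so (2)
follows from (F1). Statement (3) follows from \eqref{eq;word} and (F2), as the
letter $a$ has position $w(a)$.
\end{proof}

\begin{example}
\label{ex;word}
Take $n=3$ and $w=s_1s_2s_1s_0$. With $u=w^{-1}$, part of the word of
$\A=u\Afund$ is
\[
\begin{array}{c|rrrrrrrrrrrr}
p   &-5&-4&-3&-2&-1& 0&1&2&3&4&5&6\\ \hline
u(p)&-2&-4&-6& 1&-1&-3&4&2&0&7&5&3
\end{array}
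\]
Up to shifts by $3$, the inversions are $(2,4)$, $(0,2)$, $(3,4)$ and $(0,4)$.
They say, in this order, that $x_1-x_2>1$, $x_2-x_3>1$, $x_1-x_3>1$ and
$x_1-x_3>2$ on $\A$.
\end{example}

\section{$m$-minimal alcoves}
\label{sec-minimal}

Call an alcove \emph{$m$-minimal} if its region contains no shorter alcove.
Every region contains at least one such alcove. We do not assume that there is
only one.

\begin{proposition}
\label{prop;min}
The alcove $\A=u\Afund$ is $m$-minimal if and only if
\begin{equation}
\label{eq;fall}
u(p)-u(p+1)\le mn\qquad\text{for all } p\in\Z .
\end{equation}
Each region contains exactly one $m$-minimal alcove.
\end{proposition}

\begin{proof}
Suppose $u(p)-u(p+1)>mn$ for some $p$. The word of $us_p\Afund$ is obtained by
exchanging the adjacent letters $u(p)+kn$ and $u(p+1)+kn$ for every $k$. This
removes some inversions, all of height greater than $mn$, and creates none. By
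Claim \ref{claim;inv}, $us_p\Afund$ is a shorter alcove in the same region.

Now suppose \eqref{eq;fall} holds, and let $\A'$ be another alcove in the region
of $\A$. We show that every $(a,b)\in\Inv(\A)$ lies in $\Inv(\A')$, by induction
on $b-a$. If $b-a\le mn$, this is Claim \ref{claim;inv}(1). Otherwise, read the
word of $\A$ from $b$ rightwards to $a$, and let $c$ be the first letter smaller
than $b$. The letter just before $c$ is at least $b$, so \eqref{eq;fall} gives
\[
c\ge b-mn>a .
\]
Thus $a<c<b$, and these letters occur in the order $b,c,a$. The inversions
$(c,b)$ and $(a,c)$ have smaller height than $(a,b)$, so they lie in
$\Inv(\A')$. Hence the word of $\A'$ also contains $b,c,a$ in this order, and
$(a,b)\in\Inv(\A')$.

By Claim \ref{claim;inv}(2), $\A$ is strictly shorter than every other alcove of
its region. This proves both assertions.
\end{proof}

\begin{example}
\label{ex;min}
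The word in Example \ref{ex;word} never falls by more than $2$ in one step, so
its alcove is $1$-minimal. For the inversion $(0,4)$ the proof picks $c=2$. In
coordinates, $x_1-x_3>2$ is forced by the Shi inequalities $x_1-x_2>1$ and
$x_2-x_3>1$.
\end{example}

\section{Core partitions and the abacus}
\label{sec-abacus}

This section recalls standard material. A partition $\lambda$ is a
\emph{$t$-core} if none of its hook lengths is divisible by $t$. Its
\emph{abacus} is the set
\[
B(\lambda)=\{\lambda_r-r+1\mid r\ge1\},
\]
where $\lambda_r=0$ for large $r$. Elements of $B(\lambda)$ are \emph{beads} and
the other integers are \emph{gaps}. The hook lengths of $\lambda$ are the
positive differences of the form bead minus gap, which gives the last fact we
quote.
\begin{itemize}
\item[(F3)] For $t\ge1$, the partition $\lambda$ is a $t$-core if and only if
$p$ is a bead whenever $p+t$ is a bead \cite[Section 2.7]{JK}.
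\end{itemize}

The box in row $r$ and column $c$ has \emph{content} $c-r$. The generator $s_i$
acts on an $n$-core by adding all addable boxes, or removing all removable
boxes, whose content is congruent to $i$ modulo $n$.

\begin{claim}
\label{claim;abacus}
The map $w\Sn\mapsto w\emptyset$ is a bijection from $\affS/\Sn$ to the set of
$n$-cores. The beads of $w\emptyset$ are the positions of the nonpositive
letters in the word of $w^{-1}\Afund$.
\end{claim}

\begin{proof}
Adding a box of content $p$ moves a bead from $p$ to a gap at $p+1$, and
removing one does the reverse. By (F3), an $n$-core admits only one of these two
kinds of move among the $p\equiv i \pmod n$. So $B(s_i\lambda)=s_i(B(\lambda))$,
and $s_i\lambda$ is again an $n$-core by (F3). Since $B(\emptyset)=\Z_{\le0}$,
we get
\[
B(w\emptyset)=w(\Z_{\le0})=\{p\mid w^{-1}(p)\le0\}.
\]
A nonempty $n$-core has a removable box, so some $s_i$ makes it smaller; hence
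the action is transitive. Finally, $w$ preserves $\Z_{\le0}$ if and only if it
permutes $\{1,\dots,n\}$, that is, if and only if $w\in\Sn$.
\end{proof}

\section{The bijection between cores and alcoves}
\label{sec-bij}

For $w$ of minimal length in $w\Sn$, put
\[
\Phi(w\emptyset)=w^{-1}\Afund .
\]
By Claims \ref{claim;inv}(3) and \ref{claim;abacus}, $\Phi$ is a bijection from
all $n$-cores to all dominant alcoves.

\begin{theorem}[Fishel--Vazirani]
\label{thm;main}
The map $\Phi$ restricts to a bijection from the $n$-cores that are also
$(mn+1)$-cores to the dominant $m$-minimal alcoves. Each dominant region of the
$m$-Shi arrangement contains exactly one of these alcoves.
\end{theorem}

\begin{proof}
Let $\lambda$ be an $n$-core, write $\Phi(\lambda)=u\Afund$, and set $t=mn+1$.
Since $u(p+t)=u(p+1)+mn$, Proposition \ref{prop;min} says that $u\Afund$ is
$m$-minimal if and only if
\begin{equation}
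\label{eq;stable}
u(p)\le u(p+t)\qquad\text{for all } p\in\Z .
\end{equation}
By (F3) and Claim \ref{claim;abacus}, $\lambda$ is a $t$-core if and only if
\begin{equation}
\label{eq;core}
u(p+t)\le0\ \Longrightarrow\ u(p)\le0\qquad\text{for all } p\in\Z .
\end{equation}
Clearly \eqref{eq;stable} implies \eqref{eq;core}. Conversely, suppose
$u(p)>u(p+t)$. Shifting $p$ by a multiple of $n$, we may assume
$1\le u(p)\le n$. The letters $1,\dots,n$ occur in increasing order, because
$u\Afund$ is dominant. So the later and smaller letter $u(p+t)$ is not one of
them. Hence $u(p+t)\le0<u(p)$, and \eqref{eq;core} fails.

The last assertion is part of Proposition \ref{prop;min}.
\end{proof}

\begin{example}
In Example \ref{ex;word} the nonpositive letters are in positions
$3,0,-1,-3,-4,\dots$, so $w\emptyset=(3,1,1)$. This is a $4$-core, in agreement
with Example \ref{ex;min}. For $w=s_2s_1s_0$, on the other hand, positions
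$1,2,3$ carry the letters $2,4,0$. The fall from $4$ to $0$ shows that the
alcove is not $1$-minimal, and indeed $w\emptyset=(3,1)$ has a hook of
length $4$.
\end{example}

\section{A bijection on alcoves}
\label{sec-inverse}

Proposition \ref{prop;min} makes no use of dominance, so it also gives the
description of all $m$-minimal alcoves in \cite[Theorem 7.1]{FV}; see also
\cite{Shi,Ath,Thiel}. Let $Q=V\cap\Z^n$, which $w\mapsto w\mathbf 0$ identifies
with $\affS/\Sn$, where $\mathbf 0$ is the origin. Let
\[
\Region=\{x\in V\mid x_i-x_{i+1}\ge-m \text{ for } 0<i<n,\ \
x_1-x_n\le m+1\}.
\]

\begin{theorem}
Let $w\in\affS$.
\begin{enumerate}
\item The alcove $w^{-1}\Afund$ is $m$-minimal if and only if
$w\Afund\subseteq\Region$.
\item If $w^{-1}\Afund$ is dominant, then it is $m$-minimal if and only if
$w\mathbf 0\in\Region$. Thus $Q\cap\Region$ is in bijection with the dominant
$m$-minimal alcoves.
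\end{enumerate}
\end{theorem}

\begin{proof}
Put $u=w^{-1}$ and $t=mn+1$, so that $m$-minimality is condition
\eqref{eq;stable}. The inequalities defining $\Region$ say that $x_p\ge x_{p+t}$
for all $p\in\Z$. So $wy\in\Region$ if and only if $y_{u(p)}\ge y_{u(p+t)}$ for
all $p$. For $y\in\Afund$ this is \eqref{eq;stable}. For $y=\mathbf 0$ it reads
$\lceil u(p)/n\rceil\le\lceil u(p+t)/n\rceil$. In the dominant case this too is
equivalent to \eqref{eq;stable}, since letters $a$ with a common value of
$\lceil a/n\rceil$ occur in increasing order.
\end{proof}

\section{Bounded regions}
\label{sec-bounded}

Reading words backwards gives the theorem of \cite{FV2} on bounded regions,
which involves the longest alcoves studied in \cite{AT}. Call an alcove
\emph{$m$-maximal} if its region contains no longer alcove.

\begin{theorem}
A bounded region contains exactly one $m$-maximal alcove, and an unbounded
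region contains none. The map $\Phi$ restricts to a bijection from the $n$-cores
that are also $(mn-1)$-cores to the dominant $m$-maximal alcoves.
\end{theorem}

\begin{proof}
There are finitely many alcoves of each length, so a region has a longest alcove
exactly when it is bounded. Let $\A=u\Afund$. If $u(p+1)-u(p)>mn$ for some $p$,
then passing to $us_p\Afund$ only adds inversions of height greater than $mn$,
and gives a longer alcove in the same region.

Suppose instead that $u(p+1)-u(p)\le mn$ for all $p$, and let $\A'$ be another
alcove in the region. Run the induction of Proposition \ref{prop;min} with left
and right exchanged. It shows that a pair $a<b$ which is not an inversion of
$\A$ is not an inversion of $\A'$. So $\Inv(\A')\subseteq\Inv(\A)$, and $\A$ is
strictly longer than $\A'$.

Thus the $m$-maximal alcove of a bounded region is unique, and such alcoves are
characterized by $u(p+1)\le u(p+mn)$ for all $p$. This is \eqref{eq;stable} with
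$t=mn-1$. The equivalence of \eqref{eq;stable} and \eqref{eq;core} for dominant
alcoves used only that $t\ge1$, so the result follows.
\end{proof}

\end{document}
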